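\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Vortices in the small density region]{Vortices in the small density region of a rotating condensate with general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the two-dimensional Gross--Pitaevskii energy in the Thomas--Fermi limit, at rotation speeds below the one at which vortices enter the bulk. For radial traps, Aftalion, Jerrard and Royo-Letelier proved that the minimizer is unique and has no vortex, and asked what remains true without symmetry. We show that uniqueness survives, and that the presence of vortices on bounded sets is decided by the \emph{cut locus of the Agmon distance} from the condensate. Away from the cut locus there are no vortices, and we compute the phase. If the cut locus is not empty, a row of vortices of degree $+1$ forms along it, already at speeds of order one. Their positions obey a flux quantization rule and their number obeys Feynman's rule. Hence the first vortex need not appear in the bulk. For convex traps the cut locus is empty. For uniformly convex traps that grow faster than $|x|^6$, we prove that there is no vortex in the entire plane.
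\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem}
A planar Bose--Einstein condensate in a trap $W$, rotating with angular velocity $\Omega\ge0$, is described by a minimizer of
\begin{equation}\label{energy}
E_\ep(u)=\int_{\R^2}\Big\{\frac12|\nabla u|^2+\frac{|u|^4}{4\ep^2}+\frac{W|u|^2}{2\ep^2}-\Omega\,x^\perp\cdot j(u)\Big\}dx
\end{equation}
among functions of unit $L^2$ norm in $\mathcal X=\{u\in H^1(\R^2;\mathbb C):W|u|^2\in L^1\}$. Here $x^\perp=(-x_2,x_1)$, $j(u)=\im(\bar u\nabla u)$, and $\ep>0$ is small. The zeros of a minimizer are called vortices.

Throughout, $W$ is a smooth potential in the class considered by Karali and Sourdis \cite{KS}. Define $\lambda_0$ and $a=\lambda_0-W$ by the condition $\int a^+=1$. We assume:
\begin{itemize}
\item[(H1)] $0\le W\in C^\infty(\R^2)$, and $C^{-1}|x|^p\le W\le C|x|^p$ for large $|x|$, with $p\ge2$.
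\item[(H2)] $\D=\{a>0\}$ is a simply connected domain containing the origin, $\nabla a\ne0$ on $\Gamma=\partial\D$, and $a<0$ outside $\overline\D$.
\end{itemize}
No symmetry is assumed. Minimizers exist when $\ep\Omega$ is small. For $\Omega=0$ the minimizer is, up to a constant phase, a positive function $\eta=\eta_\ep$, which solves
\[
\ep^2\Delta\eta=(W-\lambda_\ep+\eta^2)\eta .
\]
It is close to $\sqrt{a^+}$, has a corner layer along $\Gamma$, and is exponentially small outside $\D$.

Vortices enter $\D$ when $\Omega$ is of order $|\ln\ep|$. We want to know whether, at lower speeds, there are vortices in the small density region $\R^2\setminus\D$, and if so where.

\subsection{Motivation}
The question is due to Pitaevskii; see \cite{AJR} and \cite[Open Problem 8.1]{A}. It asks whether the first vortex of a rotating condensate is created in the bulk or in the tail. A vortex in the tail has an exponentially small effect on the energy, so energy expansions cannot detect it.

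Such ``ghost'' vortices are seen in simulations \cite{TKU}. In double-well traps, ``hidden'' vortices along the barrier have been found numerically to restore Feynman's rule, according to which there are $\Omega/\pi$ vortices per unit area \cite{WXW}. At very fast rotation, in the lowest Landau level model, the vortices are known to extend to infinity \cite{ABN}.

\subsection{Known results}
For the harmonic trap $W=x_1^2+\Lambda^2x_2^2$, Ignat and Millot \cite{IM} determined the critical velocity $\omega_0|\ln\ep|$ and showed that below it there are no vortices in the bulk.

For radial $W$, Aftalion, Jerrard and Royo-Letelier \cite{AJR} proved that if
\begin{equation}\label{range}
0\le\Omega\le\omega_0|\ln\ep|-\omega_1\ln|\ln\ep|,
\end{equation}
then every minimizer is a constant multiple of $\eta$. In particular, it is unique up to phase and has no zero. They left the non-radial case as an open problem. Their identity cannot persist there, since $\eta$ is a critical point of \eqref{energy} for $\Omega>0$ only if it is radial. For \emph{attractive} condensates near collapse in an anisotropic harmonic trap, Guo \cite{Guo} excluded vortices from a large disc. We know of no earlier description of the zeros in the tail of a non-radial repulsive condensate in the range \eqref{range}.

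The problem of \cite{AJR} was a principal motivation for \cite{KS}, where the corner layer of $\eta$ is resolved for general potentials. Let $t$ be the signed distance from $\Gamma$, positive outside $\D$. We use the following consequences of \cite[Theorem 1.1]{KS}:
\begin{gather}
|\lambda_\ep-\lambda_0|\le C\ep^2|\ln\ep|,\qquad |\eta^2-a^+|\le C\ep^{2/3}\quad\text{in }\R^2,\label{K1}\\
\eta^2\ge c_N(a^++\ep^{2/3})\quad\text{in }\{t\le N\ep^{2/3}\},\text{ for every fixed }N,\label{K2}\\
\eta\le C\ep^{1/3}\exp(-c\ep^{-2/3}t)\quad\text{in }\{t\ge0\}.\label{K3}
\end{gather}

In the linear theory of tunneling, a weak magnetic field attaches a flux phase to each minimal Agmon geodesic, and two geodesics can interfere. This is due to Helffer and Sj\"ostrand \cite{HS}; see also \cite{BHR}. Those works concern eigenvalue splittings, but the same mechanism produces the vortices found below.

\subsection{Statement of the main results}
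We first describe the flow in the bulk. Let $S$ minimize $\int_\D a|x^\perp-\nabla S|^2$, and put $\alpha=x^\perp-\nabla S$. Define $\xi$ and $\omega_0$ by
\[
a\alpha=-\nabla^\perp\xi\ \text{ in }\D,\qquad \xi=0\ \text{ on }\Gamma,\qquad \omega_0=\frac1{2\sup_\D(\xi/a)}.
\]
This is the constant of \cite{IM} for harmonic traps and that of \cite{AJR} for radial ones. Let $y$ denote arclength on $\Gamma$, and $\tau$ the counterclockwise unit tangent. By Lemma \ref{lemS} below,
\[
m_0=\tfrac12\,\alpha\cdot\tau\,dy
\]
is a positive measure on $\Gamma$. Its total mass is $|\D|$.

Next we describe the geometry of the tail. The \emph{Agmon distance} $d(x)$ is the infimum of $\int\sqrt{a^-}\,|dx|$ over curves from $\overline\D$ to $x$, where $a^-=\max\{-a,0\}$. Its geodesics are the \emph{rays} $s\mapsto X(y,s)$ defined by
\[
\ddot X=\tfrac12\nabla W(X),\qquad X(y,0)=y\in\Gamma,\qquad\dot X(y,0)=0 .
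\]
If a ray eventually stops minimizing the Agmon length, the last point up to which it minimizes is its \emph{cut point}. The set $\Sigma$ of all cut points is the \emph{cut locus}. It is closed and disjoint from $\overline\D$.

A cut point is \emph{regular} if exactly two minimizing rays end there and $DX$ is invertible at the end of both. The regular points form smooth arcs, and the remaining cut points form a closed set of zero length (Lemma \ref{lemgeo}).

Each point outside $\D\cup\Sigma$ is the endpoint of exactly one minimizing ray. We define a phase on $\R^2\setminus\Sigma$ by
\begin{equation}\label{phi}
\phi=S\ \text{ in }\overline\D,\qquad \phi(X(y,s))=S(y)+\int_0^sX^\perp\cdot\dot X\,ds' .
\end{equation}
At a regular point $x$, the two minimizing rays and an arc of $\Gamma$ enclose a bounded region outside $\D$. We set
\[
M(x)=(\text{area of this region})+m_0(\text{this arc}).
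\]
Finally, $m$ denotes the measure on $\Sigma$ obtained by moving $m_0$, and the area measure of $\R^2\setminus\overline\D$, along the rays to their cut points. Rays without a cut point contribute nothing.

\begin{thm}\label{main}
Assume (H1) and (H2). There is $\omega_1>0$ such that, for small $\ep$ and all $\Omega$ in the range \eqref{range}, the following hold.
\begin{enumerate}
\item[(i)] The minimizer of $E_\ep$ is unique up to a constant phase.
\item[(ii)] Let $u$ be the minimizer with a suitable choice of this phase. On each compact set $K\subset\R^2\setminus\Sigma$,
\[
\big|u/\eta-e^{i\Omega\phi}\big|\le3\ep^{0.01}.
\]
In particular, $u$ has no vortex in $K$, and none in a fixed neighborhood of $\overline\D$.
\item[(iii)] Let $K$ be a compact set that meets $\Sigma$ only in regular points. Then the zeros of $u$ in $K$ lie in the discs of radius $C_K\ep^{0.005}$ centered at the regular points $x\in\Sigma$ for which
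\begin{equation}\label{rule}
\frac\Omega\pi M(x)\in\mathbb Z+\frac12 .
\end{equation}
Around each of these discs with center in $K$, the degree of $u$ is $+1$.
\item[(iv)] Let $G$ be a smooth bounded open set whose boundary meets $\Sigma$ only at regular points, and transversally. Then the total degree of the zeros of $u$ in $G$ is
\[
\frac\Omega\pi\,m(G)+O(1).
\]
Here the zeros in a disc from (iii) are assigned to its center.
\end{enumerate}
The smallness of $\ep$ and the constants may depend on $K$ and $G$, but not on $\Omega$.
\end{thm}

Almost every disc with a given center is admissible in (iv). That statement is Feynman's rule for the tail: the vortices which a region would carry in solid body rotation are pushed along the rays and deposited on $\Sigma$.

Theorem \ref{main} answers Pitaevskii's question on bounded sets for every trap in the class, and both answers occur.

\begin{thm}\label{dich}
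Assume (H1), (H2) and \eqref{range}.
\begin{enumerate}
\item[(a)] If $\Sigma=\emptyset$, then for every $R$ the minimizer has no vortex in $B_R$ when $\ep$ is small. This is the case for every convex $W$.
\item[(b)] If $\Sigma\ne\emptyset$, there are positive constants $R,c,\Omega_0$, independent of $\ep$, with the following property. For small $\ep$ and $\Omega\ge\Omega_0$, the minimizer has at least $c\Omega$ vortices in $B_R$, and none near $\overline\D$.
\end{enumerate}
Case (b) occurs for $W=|x|^2+N\beta$ with $N$ large, where $0\le\beta\in C_c^\infty$ is any nonzero function supported in a closed disc outside $\overline\D$.
\end{thm}

Thus a beam placed beside a round condensate creates vortices at speeds of order one, far below the critical velocity of the bulk. In the opposite direction, the absence of vortices in the whole plane holds for a large class of traps without symmetry.

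\begin{thm}\label{whole}
Assume in addition that $W$ is convex, that $p>6$, and that $D^2W\ge c|x|^{p-2}I$ for large $|x|$. Then, for small $\ep$ and $\Omega$ as in \eqref{range},
\[
\sup_{\R^2}\big|\,|u|/\eta-1\big|\le C\ep^{0.01}.
\]
In particular, the unique minimizer has no vortex in $\R^2$.
\end{thm}

An example is $W=x_1^2+\Lambda^2x_2^2+\delta|x|^8$, for any $\Lambda,\delta>0$.

\begin{rem}
The decimal exponents are chosen for convenience and are not optimal. In (iii) we prove that each disc carries total degree one, but not that it contains a single zero. Outside the class of Theorem \ref{whole}, we make no claim at distances that diverge as $\ep\to0$.
\end{rem}

\subsection{Outline of the proof and structure of the paper}
The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item[(1)] We split the energy around $\eta e^{i\Omega S}$, following \cite{LM,IM}, and treat the bulk with the Jacobian estimate, as in \cite{AJR}. The radial argument needs pointwise bounds for a stream function in the tail. We replace them by a Hardy inequality. This controls $u/\eta$ through the corner layer, until $\eta$ is so small that the equation is almost linear. The same inequality gives uniqueness.
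\item[(2)] We carry the phase along the rays by the maximum principle. The barrier is a weighted geometric mean of $\eta$ and an explicit supersolution. Its concavity absorbs the gradient terms, so only rough asymptotics for $\ln\eta$ are needed. The idea is related to the logarithmic transformations used for small noise problems \cite{EI}.
\item[(3)] Near a regular cut point we write $u$ as a sum of two waves and compute degrees.
\end{enumerate}
Section \ref{secnot} fixes notation, and Section \ref{secmain} contains the proof of Theorem \ref{main}. Theorems \ref{dich} and \ref{whole} are proved in Sections \ref{secdich} and \ref{secwhole}. Section \ref{secopen} lists some open problems. The geometry of the rays and the decay of $\eta$ are treated in two appendices.

\section{Notation}\label{secnot}
We write $\ell=|\ln\ep|$ and $\jx=(1+|x|^2)^{1/2}$. The constants $c,C>0$ do not depend on $\ep$, on $\Omega\le\omega_0\ell$, or on the minimizer, and $\ep$ is always small. We fix a disc $B_0\Subset\D$. By (H1) and (H2),
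\begin{equation}\label{acoer}
a^-\ge c\min\{t,1\}\jx^2\quad\text{outside }\D .
\end{equation}

For a real vector field $\beta$ we put $D_\beta=\nabla-i\Omega\beta$, and we abbreviate $D=D_{x^\perp}$. Kato's inequality states that $|f|\Delta|f|\ge\re(\bar fD_\beta^2f)$ wherever $f\ne0$.

A minimizer $u$, with Lagrange multiplier $\ep^{-2}\mu$, is smooth. The equations for $\eta$ and $u$ are
\begin{equation}\label{eqs}
\ep^2\Delta\eta=Q\eta,\qquad \ep^2D^2u=(Q+P)u,
\end{equation}
where
\[
Q=W-\lambda_\ep+\eta^2,\qquad P=\lambda_\ep-\mu-\ep^2\Omega^2|x|^2+|u|^2-\eta^2 .
\]
Outside a large ball $|u|$ is subharmonic and square integrable, so $u\to0$ at infinity. If $\eta f\in\mathcal X$, then
\begin{equation}\label{gsr}
\int|\nabla(\eta f)|^2+\ep^{-2}Q\eta^2|f|^2=\int\eta^2|\nabla f|^2 .
\end{equation}
This follows by integration by parts for compactly supported $f$, and by density in general.

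\section{Proof of the main result}\label{secmain}

\subsection{Setup in the condensate}
\begin{lem}\label{lemS}
We have $S,\xi\in C^\infty(\overline\D)$, $ca^2\le\xi\le Ca^2$, and $\alpha\cdot\tau>0$ on $\Gamma$.
\end{lem}
\begin{proof}
The function $S$ is a finite energy solution of $\dv(a\nabla S)=x^\perp\cdot\nabla a$. When $a$ is a smooth defining function of the domain and the right-hand side is smooth up to the boundary, such solutions belong to $C^\infty(\overline\D)$ by \cite{BG}.

The field $a\alpha$ is divergence free and vanishes on $\Gamma$. Hence $\xi$ is well defined and vanishes to second order on $\Gamma$, so $\xi/a^2$ is smooth. Since $\curl\alpha=2$, we have $\dv(\nabla\xi/a)=-2$. On the other hand, $\dv(\nabla(a^2)/a)=2\Delta a$ is bounded. The maximum principle gives $\xi\ge ca^2$. Finally, $\alpha\cdot\tau=2|\nabla a|\,\xi/a^2$ on $\Gamma$.
\end{proof}

We extend $S$ to a function in $C_c^\infty(\R^2)$ and keep the notation $\alpha=x^\perp-\nabla S$. We also introduce the weight
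\[
\varpi=\ep^{4/3}\eta^{-2}\ \text{ in }\D,\qquad\varpi=\jx^2\eta^2\ \text{ outside }\D .
\]

\begin{lem}\label{hardy}
If $\eta f\in\mathcal X$, then
\[
\int\varpi|f|^2\le C\ep^{4/3}\ell^2\Big(\int\eta^2|\nabla f|^2+\int_{B_0}|f|^2\Big).
\]
\end{lem}
\begin{proof}
Let $A$ denote the quantity in parentheses. By Poincar\'e's inequality, the integral of $|f|^2$ over a fixed compact subset of $\D$ is at most $CA$.

Consider a collar $\{-t_0\le t\le2\ep^{2/3}\}$, with $t_0$ small and fixed. There $\eta^2\ge c(|t|+\ep^{2/3})$, so the integral of $\eta^{-2}$ along each normal is at most $C\ell$. By the Cauchy--Schwarz inequality, the integral of $|f|^2$ over each level curve of $t$ in the collar is at most $C\ell A$. Since $\varpi\le C\ep^{4/3}(|t|+\ep^{2/3})^{-1}$ in the collar, this proves the required bound on $\{t\le2\ep^{2/3}\}$.

Now let $\chi$ be a cutoff that vanishes for $t\le\ep^{2/3}$ and equals one for $t\ge2\ep^{2/3}$. On its support $Q\ge c\ep^{2/3}\jx^2$, by \eqref{K1} and \eqref{acoer}. Applying \eqref{gsr} to $\chi f$ gives
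\[
c\ep^{-4/3}\int\jx^2\eta^2\chi^2|f|^2\le2A+C\ep^{-4/3}\int_{\{\ep^{2/3}\le t\le2\ep^{2/3}\}}\eta^2|f|^2\le C\ell A .\qedhere
\]
\end{proof}

\subsection{The minimizer in the bulk and across the corner layer}
Let $u$ be any minimizer. We write $u=\eta e^{i\Omega S}w$ and set
\[
\E=\int\frac{\eta^2}2|\nabla w|^2+\frac{\eta^4}{4\ep^2}(1-|w|^2)^2 .
\]
By \eqref{gsr} and the mass constraint, we have the splitting of \cite{LM,IM}:
\begin{equation}\label{split}
E_\ep(u)-E_\ep(\eta)=\E-\Omega\int\eta^2\alpha\cdot j(w)+\frac{\Omega^2}2\int(|\alpha|^2-|x|^2)|u|^2 .
\end{equation}

We need Jerrard's weighted Jacobian estimate \cite[Lemma 8]{J}, which is also the tool used in \cite{AJR}. Put $Jw=\frac12\curl j(w)$ and $e_\delta(w)=\frac12|\nabla w|^2+\frac1{4\delta^2}(1-|w|^2)^2$. The estimate implies that, for $\varkappa\in(1,2)$, $\delta\in(0,1)$ and Lipschitz $\zeta\ge0$ with compact support,
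\begin{equation}\label{jac}
\Big|\int\zeta Jw\Big|\le\frac{\varkappa}{|\ln\delta|}\int\zeta e_\delta(w)+C\delta^{\frac{\varkappa-1}{50}}(1+\|\zeta\|_{W^{1,\infty}})^2\Big(1+\int_{\operatorname{supp}\zeta}e_\delta(w)\Big),
\end{equation}
with $C$ independent of $\varkappa$, $\delta$ and $w$.

\begin{pro}\label{proenergy}
There is $\omega_1>0$ such that, in the range \eqref{range},
\[
\E\le C\ep^{4/3}\ell^4,\qquad|\mu-\lambda_\ep|\le C\ep^{5/3}\ell^2 .
\]
Moreover $|u|\le C$, and $|\nabla u|+|\nabla\eta|\le C/\ep$ on bounded sets.
\end{pro}
\begin{proof}
\emph{Step 1: rough bounds.} We compare $u$ with $\eta e^{i\Omega S}$ in \eqref{split}. Since $|\alpha|^2-|x|^2$ has compact support,
\[
\E\le\Omega\int\eta^2\alpha\cdot j(w)+C\ep\ell^2\E^{1/2}.
\]
By \eqref{K1}, $|\eta^2-a^+||\alpha|\le C\eta\varpi^{1/2}$. By Lemma \ref{hardy}, $\int\varpi|w|^2\le C\ep^{4/3}\ell^2(1+\E)$. Therefore
\begin{equation}\label{basic}
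\E\le\Omega\int_\D a\alpha\cdot j(w)+C\ep^{2/3}\ell^2(\E^{1/2}+\E),
\qquad \int_\D a\alpha\cdot j(w)=2\int_\D\xi Jw .
\end{equation}
The first term on the right is at most $C\ell\E^{1/2}$. Hence $\E\le C\ell^2$, and \eqref{split} gives $|E_\ep(u)-E_\ep(\eta)|\le C\ell^2$.

Testing the equations \eqref{eqs} with $\eta$ and $\bar u$, we find
\[
\mu-\lambda_\ep=2\ep^2\big(E_\ep(u)-E_\ep(\eta)\big)+\tfrac12\int(|u|^4-\eta^4),
\]
and so
\begin{equation}\label{mu}
|\mu-\lambda_\ep|\le C(\ep^2\ell^2+\ep\E^{1/2}).
\end{equation}
In particular $\mu$ is bounded. Kato's inequality at a maximum point of $|u|$ gives $|u|\le C$. The gradient bounds follow from interior estimates on discs of radius $\ep$.

\emph{Step 2: no vortices in the bulk.} Let $\chi$ be a cutoff equal to one where $a\ge2\ell^{-2}$ and to zero where $a\le\ell^{-2}$. Since $\xi\le Ca^2$, we have $\|\chi\xi\|_{W^{1,\infty}}\le C$ and
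\begin{equation}\label{outer}
2\Omega\int_\D(1-\chi)\xi|Jw|\le C\ell^{-1}\E .
\end{equation}
Put $\delta=2\ep\ell$. On the support of $\chi$ we have $\eta^2\ge\ell^{-2}/2$, so the integral of $\eta^2e_\delta(w)$ over this set is at most $\E$. There we also have $2\omega_0\xi\le a\le(1+\ep^{1/2})\eta^2$.

We apply \eqref{jac} with $\zeta=\chi\xi$ and $\varkappa=1+N\ell^{-1}\ln\ell$, where $N$ is a large constant. This gives
\[
2\Omega\int\chi\xi Jw\le\frac{\varkappa(1+\ep^{1/2})\Omega}{\omega_0|\ln\delta|}\,\E+C\ell^{5-N/100}.
\]
Take $\omega_1=(N+4)\omega_0$. Then the coefficient of $\E$ is at most $1-\ell^{-1}\ln\ell$. Together with \eqref{basic} and \eqref{outer}, this yields $\E\le\ell^{-9}$ once $N$ is fixed large enough.

On $\{a\ge\ell^{-2}/2\}$ we have $|\nabla w|\le C\ell^2/\ep$. A point of the support of $\chi$ with $|w|<1/2$ would therefore force $\E\ge c\ell^{-8}$. So $|w|\ge1/2$ on this support.

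\emph{Step 3: improvement.} The field $j(w/|w|)$ is now curl free near the support of $\chi$. Hence
\[
2\Omega\int\chi\xi Jw=-\Omega\int(|w|^2-1)\,\nabla^\perp(\chi\xi)\cdot j(w/|w|)\le C\ep\ell^4\E .
\]
Now \eqref{basic} and \eqref{outer} give $\E\le C\ep^{4/3}\ell^4$. The bound for $\mu$ follows from \eqref{mu}.
\end{proof}

\begin{pro}\label{propoint}
After multiplying $u$ by a constant of modulus one, we have
\begin{align}
|w-1|&\le\ep^{0.33}&&\text{in }\{t\le2\ep^{2/3}\},\label{P1}\\
|\nabla w|&\le C\ep^{0.33}\eta/\ep&&\text{in }\{t\le\ep^{2/3}\},\label{P2}\\
|ue^{-i\Omega S}-\eta|&\le\ep^{0.66}&&\text{in }\{t\ge0\}.\label{P3}
\end{align}
\end{pro}
\begin{proof}
In the uniformly smooth domain $\{t<2\ep^{2/3}\}$ we have $\eta^2\ge c\ep^{2/3}$. Thus $\|\nabla w\|_{L^2}\le C\ep^{1/3}\ell^2$ and $\|\nabla w\|_{L^\infty}\le C\ep^{-5/3}$ there. We interpolate to $L^q$, with $q>2$ fixed and close to $2$. By Morrey's inequality, the oscillation of $w$ in this domain is at most $\ep^{0.332}$. Since $\int_{B_0}(1-|w|^2)^2\le C\ep^2\E$, this gives \eqref{P1}.

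For \eqref{P2} we use the equation
\[
D_\alpha^2w+2\nabla\ln\eta\cdot D_\alpha w=\ep^{-2}Pw .
\]
Let $t(x_0)\le\ep^{2/3}$, and consider the disc of radius $r=c\ep/\eta(x_0)\le\ep^{2/3}$ about $x_0$. On this disc $\eta$ is comparable to $\eta(x_0)$, $|Q|\le C\eta^2$, and $|P|\le C\ep^{0.33}\eta^2$. Also $\Omega r\le\ep^{0.33}$. It follows that $|\nabla\ln\eta|\le C/r$ on the concentric disc of half the radius. After rescaling that disc to unit size, $w-1$ solves an elliptic equation with bounded coefficients and right-hand side $O(\ep^{0.33})$. The interior gradient estimate gives \eqref{P2}.

Finally, put $\tilde u=ue^{-i\Omega S}$ and $z=\tilde u-\eta$. For $0\le t\le2\ep^{2/3}$, \eqref{P1} gives $|z|\le C\ep^{0.33+1/3}\le\ep^{0.66}$. For larger $t$ we use
\[
\ep^2D_\alpha^2z=(W-\mu-\ep^2\Omega^2|x|^2)z+(|\tilde u|^2\tilde u-\eta^3)+f,
\]
where
\[
f=(\lambda_\ep-\mu)\eta+\ep^2\big(2i\Omega\,\alpha\cdot\nabla\eta+i\Omega(\dv\alpha)\eta+\Omega^2(|\alpha|^2-|x|^2)\eta\big).
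\]
By \eqref{K3} and interior estimates on discs of radius $\ep$, we have $\jx|\nabla\eta|\le C\ep^{-2/3}$ outside $\D$. Hence $|f|\le C\ep^{4/3}\ell$.

The coefficient of $z$ is at least $c\ep^{2/3}$, and $\re\big(\bar z(|\tilde u|^2\tilde u-\eta^3)\big)\ge0$. At an interior maximum of $|z|$, Kato's inequality therefore gives $|z|\le C\ep^{2/3}\ell$. This proves \eqref{P3}.
\end{proof}

From now on, minimizers are normalized as in Proposition \ref{propoint}.

\subsection{Uniqueness}
\begin{pro}\label{prouniq}
Any two minimizers differ by a constant factor.
\end{pro}
\begin{proof}
Let $u_k=\eta e^{i\Omega S}w_k$, $k=1,2$, be minimizers. In $\{t\le2\ep^{2/3}\}$ we write $\zeta=u_2/u_1=\rho e^{i\theta}$, with $|\rho-1|+|\theta|\le C\ep^{0.33}$. After a further small rotation of $u_2$, we may assume that $\int_{B_0}\theta=0$.

Put $v=u_2-u_1$ and $z=w_2-w_1$, and let $P$ be the function in \eqref{eqs} for $u_1$. The two energies are equal, and so are the two masses. Using the equation for $u_1$, we obtain
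\begin{equation}\label{zero}
\int|Dv|^2+\ep^{-2}(Q+P)|v|^2+\frac1{2\ep^2}(|u_2|^2-|u_1|^2)^2=0 .
\end{equation}
If $v=gf$, where $g$ does not vanish, a direct computation gives
\begin{equation}\label{ident}
|Dv|^2+\ep^{-2}(Q+P)|v|^2=|g|^2|\nabla f|^2+2J_g\cdot j(f)+\dv(|v|^2\nabla\ln|g|)+R_g|v|^2 .
\end{equation}
Here $J_g=\im(\bar gDg)$ and $R_g=\ep^{-2}(Q+P)-\re(D^2g/g)$. We use this identity in two ways.

In $\{t\le\ep^{2/3}\}$ we take $g=u_1$ and $f=\zeta-1$. Then $R_g=0$. The field $J=J_{u_1}$ is divergence free, and $|J|\le C\ep^{0.33}\eta^3/\ep$ by \eqref{P2}. Moreover,
\[
j(\zeta-1)=(\rho^2-1)\nabla\theta+\nabla b,\qquad b=\theta-\rho\sin\theta=O(|\zeta-1|^2).
\]

In $\{t\ge0\}$ we take $g=\eta e^{i\Omega S}$ and $f=z$. Then $J_g=-\Omega\eta^2\alpha$ and $R_g=\Omega^2|\alpha|^2+\ep^{-2}P$. By \eqref{K3}, \eqref{P3} and Proposition \ref{proenergy}, $|R_g|\le\ep^{-1.01}$.

Let $\chi$ be a cutoff equal to one in $\D$ and to zero for $t\ge\ep^{2/3}$. We multiply the two versions of \eqref{ident} by $\chi$ and $1-\chi$, add them, and integrate. At infinity this is justified by density, as in \eqref{gsr}. Set
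\[
\mathcal N=\int\chi|u_1|^2|\nabla\zeta|^2+(1-\chi)\eta^2|\nabla z|^2+\frac{(|u_2|^2-|u_1|^2)^2}{2\ep^2},\qquad I=\int_{\{t\ge0\}}\jx^2|v|^2 .
\]
Then \eqref{zero} becomes
\begin{multline*}
\mathcal N=-2\int\chi(\rho^2-1)J\cdot\nabla\theta+\int\nabla\chi\cdot\big(2bJ+|v|^2\nabla\ln|w_1|\big)\\
+\int(1-\chi)\big(2\Omega\eta^2\alpha\cdot j(z)-R_g|v|^2\big).
\end{multline*}
The first term on the right is at most $C\ep^{0.33}\mathcal N$. The second is at most $C\ep^{0.33-4/3}I$, by \eqref{P2}. The third is at most $\frac12\mathcal N+C\ep^{-1.01}I$. Thus
\begin{equation}\label{NI}
\mathcal N\le C\ep^{-1.01}I .
\end{equation}

Now apply Lemma \ref{hardy} to $f=\chi(\zeta-1)+(1-\chi)z$. Where $0<\chi<1$ we have $z=w_1(\zeta-1)$. So \eqref{P1} and \eqref{P2} show that $|f|$ is comparable to $|z|$ in $\{t\ge0\}$, and that
\[
\int\eta^2|\nabla f|^2\le C\mathcal N+C\ep^{0.66-4/3}I .
\]
By Poincar\'e's inequality for $\theta$, and the last term of $\mathcal N$ for $\rho$, we also have $\int_{B_0}|\zeta-1|^2\le C\mathcal N$. The lemma now gives $I\le C\ep^{4/3}\ell^2\mathcal N$. Combined with \eqref{NI}, this forces $\mathcal N=I=0$. Hence $v=0$.
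\end{proof}

\subsection{Setup away from the condensate}
The next two lemmas are proved in the appendices.

\begin{lem}\label{lemgeo}
The set $\Sigma$ is closed and disjoint from $\overline\D$, and the following hold.
\begin{enumerate}
\item[(a)] The parameters $(y,s)$, taken before the cut points, are coordinates on $\R^2\setminus(\D\cup\Sigma)$. The functions $y$, $s^2$ and $\phi$ are smooth there, up to $\Gamma$. Near $\Gamma$, $s^2$ is comparable to $t$, and $d/s^3$ is smooth and positive. Moreover $\nabla d=\dot X$, so that
\[
|\nabla d|^2=a^-,\qquad\nabla d\cdot\nabla s=1,\qquad\nabla d\cdot\nabla y=0 .
\]
\item[(b)] Outside $\overline\D\cup\Sigma$ we have $x^\perp-\nabla\phi=\varrho\,(\nabla d)^\perp$ with $\varrho>0$. The almost everywhere defined field $\nabla\phi$ satisfies $\curl\nabla\phi=2m$ in the sense of distributions on $\R^2$.
\item[(c)] Near a regular point, the two families of rays define smooth functions $d_k,s_k,\phi_k$, $k=1,2$, which satisfy the pointwise identities in (a) and (b). There $d=\min\{d_1,d_2\}$ and $\Sigma=\{d_1=d_2\}$, and $\phi=\phi_k$ where $d_k<d_{3-k}$. The pair $(d_1-d_2,\phi_2-\phi_1)$ is a positively oriented system of coordinates, and $|\phi_2-\phi_1|=2M$ on $\Sigma$.
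\item[(d)] The non-regular points of $\Sigma$ form a closed set of zero one-dimensional Hausdorff measure. If $\Sigma\ne\emptyset$, then $\Sigma$ contains a regular point.
\end{enumerate}
\end{lem}

\begin{lem}\label{lemagmon}
On each bounded subset of $\R^2\setminus\D$ we have $|\ep\ln\eta+d|\le\ep^{0.45}$.
\end{lem}

The rest of the argument takes place in the set
\[
U=\{\eta<\ep^{0.65}\}.
\]
By \eqref{K2}, $\ep^{-2/3}\inf_Ut\to\infty$. Hence $Q$ and $Q+P$ are at least $c\ep^{2/3}\jx^2$ in $U$. By \eqref{P3} and Proposition \ref{proenergy},
\begin{equation}\label{Psmall}
|P|\le C\ep^{1.3}\quad\text{on bounded subsets of }U .
\end{equation}
Outside $U$ we have $t\le C\ep^{2/3}\ell$, by \eqref{K3}, and thus $|\phi-S|\le C\ep^{2/3}\ell$. So \eqref{P1} and \eqref{P3} give
\begin{equation}\label{start}
|ue^{-i\Omega\phi}-\eta|\le2\ep^{0.01}\eta\quad\text{in }\R^2\setminus U .
\end{equation}

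We also need a crude upper bound for $|u|$. Let $\theta=N\ep\ell^2$, with $N$ large. At points of $U$ where $|u|\ge\eta$ we have $P\ge-\theta Q$, and hence $\ep^2\Delta|u|\ge(1-\theta)Q|u|$. On the other hand, $\ep^2\Delta\eta^{1-\theta}\le(1-\theta)Q\eta^{1-\theta}$. By \eqref{start}, the maximum principle and Lemma \ref{lemagmon},
\begin{equation}\label{crude}
|u|\le2\eta^{1-\theta}\ \text{ in }U,\qquad|u|\le e^{C\ell^2}\eta\ \text{ on bounded subsets of }U .
\end{equation}

\subsection{Transport of the phase}
The following comparison principle is the main tool in the tail. We fix $\kappa=\ep^{0.6}$.

\begin{lem}\label{transport}
Let $O$ be an open subset of $U\cap B_R$, with $R$ fixed. Let $h$ and $v$ be continuous on $\overline O$, and suppose that
\[
h>0,\qquad\ep^2\Delta h=Qh,\qquad\ep^2D^2v=(Q+P)v\qquad\text{in }O .
\]
Let $\hat\phi,\psi\in C^2(\overline O)$ be real, with $\|\hat\phi\|_{C^2}\le C$. Put $\beta=x^\perp-\nabla\hat\phi$ and $k=e^{-\psi/\ep}$. Assume that $k\ge h$ and
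\begin{equation}\label{T}
|\nabla\psi|^2-\ep\Delta\psi\le Q-\ep^{2/3},\qquad|\beta\cdot\nabla\psi|\le C\ep^{1/3}\qquad\text{in }O .
\end{equation}
If, for some $\delta\ge0$, the inequality
\begin{equation}\label{concl}
|ve^{-i\Omega\hat\phi}-h|\le(1+\delta)h^{1-\kappa}k^\kappa-h
\end{equation}
holds on $\partial O$, then it holds in $O$.
\end{lem}
\begin{proof}
Let $z=ve^{-i\Omega\hat\phi}-h$ and $g=\ln(k/h)\ge0$. Then
\[
\ep^2D_\beta^2z-(Q+P)z=Ph+\ep^2\big(2i\Omega\,\beta\cdot\nabla h+i\Omega(\dv\beta)h+\Omega^2|\beta|^2h\big).
\]
We have $\nabla\ln h=-\nabla\psi/\ep-\nabla g$. By \eqref{Psmall} and \eqref{T}, the modulus of the right-hand side is at most
\[
h\big(C\ep^{1.3}+C\ell\ep^2|\nabla g|\big)\le h\Big(C\ep^{1.3}+\frac\kappa2\ep^2|\nabla g|^2\Big).
\]
In the last step we used that $\ep^2\ell^2/\kappa\le\ep^{1.3}$.

Next let $Z=(1+\delta)he^{\kappa g}\ge h$. We compute
\begin{align*}
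(\ep^2\Delta-Q)Z&=Z\Big(-\kappa(1-\kappa)\ep^2|\nabla g|^2+\kappa\Big(\frac{\ep^2\Delta k}k-Q\Big)\Big)\\
&\le-Z\Big(\frac\kappa2\ep^2|\nabla g|^2+\kappa\ep^{2/3}\Big).
\end{align*}
The function $Y=Z-h$ satisfies $0\le Y\le Z$, and $\kappa\ep^{2/3}$ is much larger than $\ep^{1.3}$. By Kato's inequality it follows that
\[
(\ep^2\Delta-Q-P)(|z|-Y)\ge0\quad\text{wherever }z\ne0 .
\]
Since $Q+P>0$, the function $|z|-Y$ has no positive interior maximum.
\end{proof}

\begin{pro}\label{prooff}
On each compact set $K\subset\R^2\setminus\Sigma$ we have $|ue^{-i\Omega\phi}-\eta|\le3\ep^{0.01}\eta$.
\end{pro}
\begin{proof}
By \eqref{start}, it is enough to consider a point $x_0=X(y_0,s_0)$ of $K\cap U$. There is $r\in(0,1)$, depending only on $K$, such that the tube
\[
\mathcal T=\{X(y,s):|y-y_0|<r,\ 0<s<s_0+r\}
\]
consists of minimizing rays and lies in a fixed compact subset of $\R^2\setminus(\D\cup\Sigma)$. We apply Lemma \ref{transport} in $O=\mathcal T\cap U$, with $h=\eta$, $v=u$, $\hat\phi=\phi$, $\delta=2\ep^{0.01}$, and
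\[
\psi=d-\ep^{2/3}s-\ep^{0.35}\Pi-\ep^{0.45},\qquad\Pi=(y-y_0)^2+\big((s-s_0)^+\big)^3 .
\]

By Lemma \ref{lemgeo}(a), in the tube we have $\nabla d\cdot\nabla\Pi\ge0$, $|\nabla\Pi|\le C$, and
\[
|\nabla s|+|\Delta d|+|\Delta\Pi|\le C/s,\qquad|\Delta s|\le C/s^3 .
\]
Consequently,
\[
|\nabla\psi|^2-\ep\Delta\psi\le a^--2\ep^{2/3}+C\Big(\frac{\ep^{4/3}}{s^2}+\ep^{0.7}+\frac\ep s+\frac{\ep^{5/3}}{s^3}\Big).
\]
Since $\ep^{-1/3}\inf_Os\to\infty$, the last term is $o(\ep^{2/3})$. This gives the first condition in \eqref{T}. The second holds because $\beta\cdot\nabla d=0$ and $|\nabla(\psi-d)|\le C\ep^{1/3}$.

Lemma \ref{lemagmon} gives $k\ge\eta\exp(\ep^{-0.65}\Pi)\ge\eta$. On $\partial O\cap\partial U$, the inequality \eqref{concl} therefore follows from \eqref{start}. On the rest of $\partial O$ we have $\Pi\ge r^3$, so $(k/\eta)^\kappa\ge\exp(r^3\ep^{-0.05})$. There \eqref{concl} follows from \eqref{crude}.

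At $x_0$ we have $\Pi=0$, and Lemma \ref{lemagmon} gives $(k/\eta)^\kappa\le\exp(3\ep^{0.05})$. So \eqref{concl} at $x_0$ implies the assertion.
\end{proof}

\subsection{Interference along the cut locus}
\begin{pro}\label{protwo}
In a fixed neighborhood of a regular point $x_0$,
\begin{equation}\label{two}
\frac u\eta=(1-\sigma)e^{i\Omega\phi_1}+\sigma e^{i\Omega\phi_2}+O(\ep^{0.01}),
\end{equation}
where $\sigma$ is a continuous function with values in $[0,1]$. Moreover, $\sigma=O(\ep)$ where $d_1-d_2\le-\ep^{0.4}$, and $1-\sigma=O(\ep)$ where $d_1-d_2\ge\ep^{0.4}$.
\end{pro}
\begin{proof}
Let $B$ be a small disc centered at $x_0$, on whose closure Lemma \ref{lemgeo}(c) applies. The two minimizing rays to $x_0$ meet $\Sigma$ only at $x_0$. So we can choose a closed neighborhood $F$ of $\Sigma\cap\partial B$ in $\partial B$ which both rays avoid. Let $d(\cdot,\cdot)$ denote the Agmon distance between two points, and set
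\[
\psi_0(x)=\min_{z\in F}\{d(z)+d(z,x)\}.
\]
Then $\psi_0(x_0)>d(x_0)$. Hence $\psi_0\ge d+3\delta_0$ in a smaller disc $B'$ about $x_0$, for some $\delta_0>0$.

Take a continuous partition of unity $\chi_0+\chi_1+\chi_2=1$ on $\partial B$, with $\chi_0$ supported in $F$ and $\chi_n$ supported in $\{d_n<d_{3-n}\}$ for $n=1,2$. For $n=0,1,2$, solve
\[
\ep^2\Delta h_n=Qh_n,\quad\ep^2D^2v_n=(Q+P)v_n\ \text{ in }B,\qquad h_n=\chi_n\eta,\quad v_n=\chi_nu\ \text{ on }\partial B .
\]
These problems are uniquely solvable, because $Q$ and $Q+P$ are positive. Thus $\eta=\sum h_n$ and $u=\sum v_n$. Also $h_0\ge0$, and $h_1,h_2>0$ in $B$.

We first discard $h_0$ and $v_0$. Since $|\nabla\psi_0|^2\le a^-$, we can mollify $(1-\theta)\psi_0$, with $\theta>0$ small and fixed, to obtain a smooth $\tilde\psi$ with
\[
|\tilde\psi-\psi_0|\le\delta_0,\qquad|\nabla\tilde\psi|^2\le a^--c\qquad\text{on }\overline B .
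\]
The function $\exp((\frac32\delta_0-\tilde\psi)/\ep)$ is a supersolution for both $\ep^2\Delta-Q$ and $\ep^2\Delta-Q-P$. On $F$ we have $\psi_0\le d$, so it dominates $\eta$ and $|u|$ there, by Lemma \ref{lemagmon} and \eqref{crude}. It follows that $h_0+|v_0|\le e^{-c/\ep}\eta$ in $B'$.

Now let $n\in\{1,2\}$, and put $\psi_n=d_n-\ep^{2/3}s_n-\ep^{0.45}$ and $k_n=e^{-\psi_n/\ep}$. The pair $\phi_n,\psi_n$ satisfies \eqref{T} in $B$. On the support of $\chi_n$ we have $d_n=d$, and so $k_n\ge\eta$. Hence $k_n\ge h_n$ in $B$, by the maximum principle. By Proposition \ref{prooff}, the inequality \eqref{concl} holds for $v_n,h_n$ on $\partial B$, with $\delta=3\ep^{0.01}$. By Lemma \ref{transport} it holds in $B$.

Put $\sigma_n=h_n/\eta\le1$. Lemma \ref{lemagmon} gives
\begin{equation}\label{sig}
\sigma_n\le\frac{k_n}\eta\le\exp\Big(3\ep^{-0.55}-\frac{d_n-d}\ep\Big).
\end{equation}
Since $\sigma_n^{1-\kappa}\le\sigma_n+\kappa$, we conclude that
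\[
\Big|\frac{v_n}\eta e^{-i\Omega\phi_n}-\sigma_n\Big|\le(1+\delta)e^{3\ep^{0.05}}\sigma_n^{1-\kappa}-\sigma_n\le C\ep^{0.01}.
\]
This proves \eqref{two} in $B'$, with $\sigma=\sigma_2$. The last assertion follows from \eqref{sig}.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) are Propositions \ref{prouniq} and \ref{prooff}.

For (iii), by compactness and (ii), it is enough to work near one regular point. We use the positively oriented coordinates $\varsigma=d_1-d_2$ and $\Phi=\phi_2-\phi_1$. By \eqref{two},
\[
Z:=e^{-i\Omega\phi_1}u/\eta=1-\sigma+\sigma e^{i\Omega\Phi}+O(\ep^{0.01}).
\]
For $n\in\mathbb Z$, consider the box
\[
\mathcal R_n=\{|\varsigma|\le\ep^{0.4},\ |\Omega\Phi-(2n+1)\pi|\le\ep^{0.005}\}.
\]
Since $\Phi$ is bounded, boxes occur only if $\Omega\ge c$. Hence they have diameter at most $C\ep^{0.005}$, while their mutual distances are at least $c/\ell$. By Lemma \ref{lemgeo}(c), their centers are exactly the points of $\Sigma$ that satisfy \eqref{rule}.

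Where $|\varsigma|\ge\ep^{0.4}$ we have $|Z|\ge1/2$. At the other points outside the interiors of the boxes,
\[
|Z|\ge|\cos(\Omega\Phi/2)|-C\ep^{0.01}\ge c\ep^{0.005}.
\]
So all zeros lie inside the boxes.

On the left side of $\mathcal R_n$, $Z$ is close to $1$. On the right side it is close to $-1$. On the bottom side, $\re Z>0$ if $\sigma\le1/4$, and $\im Z>0$ otherwise. So $Z$ avoids the half-line $-i[0,\infty)$ there. In the same way, it avoids $i[0,\infty)$ on the top side. As we go around $\partial\mathcal R_n$ counterclockwise, the argument of $Z$ thus increases by $\pi+o(1)$ along the bottom, and again along the top. The degree is $+1$, which proves (iii).

For (iv), note that $\partial G$ crosses $\Sigma$ at finitely many points. We shift $\partial G$ by $O(\ep^{0.005})$ near each crossing, so that it avoids the discs in (iii) and encloses the same centers. On regular arcs, $m$ is half the tangential derivative of the jump of $\phi$, and so it has a bounded density. The shift therefore changes $\Omega\,m(G)$ by $o(1)$.

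Outside the short arcs of $\partial G$ where $|\varsigma|\le\ep^{0.4}$, we have $\arg u=\Omega\phi+o(1)$, by (ii) and \eqref{two}. On each short arc, $u/\eta$ stays within $C\ep^{0.01}$ of a fixed segment whose distance from the origin is at least $c\ep^{0.005}$. So its argument varies there by at most $\pi$. By Lemma \ref{lemgeo}(b), we conclude that
\[
2\pi\deg(u,\partial G)=\Omega\int_{\partial G\setminus\Sigma}\nabla\phi\cdot dx+O(1)=2\Omega\,m(G)+O(1).\qedhere
\]
\end{proof}

\section{Traps with and without vortices in the tail}\label{secdich}
\begin{proof}[Proof of Theorem \ref{dich}]
The first assertion in (a) is Theorem \ref{main}(ii).

Let $W$ be convex, so that $a^-$ and $\overline\D$ are convex. Suppose that two different minimizing rays end at $x$. Parametrize both on $(-\infty,0]$, so that they arrive at time $0$ and are at rest before they leave $\Gamma$. The action $\frac12\int(|\dot\gamma|^2+a^-(\gamma))$ of a path $\gamma$ is at least its Agmon length, and it equals $d(x)$ for both rays. Their average is a path from $\overline\D$ to $x$ with strictly smaller action, which is impossible. So there are no regular points, and $\Sigma=\emptyset$ by Lemma \ref{lemgeo}(d).

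If $\Sigma\ne\emptyset$, then by Lemma \ref{lemgeo}(c),(d) it contains a compact regular arc on which $M$ is strictly monotone. For $\Omega\ge\Omega_0$, at least $c\Omega$ points of this arc satisfy \eqref{rule}. Each of them carries a zero of $u$, by Theorem \ref{main}(iii). Together with Theorem \ref{main}(ii), this proves (b).

Finally, let $W=|x|^2+N\beta$, and let $\overline B$ be the disc that supports $\beta$. Neither $\lambda_0$ nor $\D$ depends on $N$. On $\partial B$, the function $d$ is bounded uniformly in $N$. At a point where $\beta>0$, it tends to infinity with $N$. So, for large $N$, it has a local maximum in $B$. This point belongs to $\Sigma$, because $\nabla d\ne0$ outside $\overline\D\cup\Sigma$.
\end{proof}

\section{Absence of vortices in the whole plane}\label{secwhole}
Here we prove Theorem \ref{whole}. The plan is to show that $\psi=-\ln\eta$ is strongly convex at infinity, and to deduce a gradient estimate for $u/\eta$, in the spirit of Bakry and \'Emery \cite{BE}. We begin with a version of Korevaar's two-point argument \cite{K}.

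\begin{lem}
If $W$ is convex, then so is $\psi$.
\end{lem}
\begin{proof}
For $x,x'\in\R^2$, put $z=(x+x')/2$ and $f=\sqrt{\eta(x)\eta(x')}$. Let $\Theta\ge1$ be the maximum of $f/\eta(z)$ over all pairs with $W(z)\le\lambda_\ep$. Set $F=f-\Theta\eta(z)$. Since $f\to0$ at infinity, $F$ attains a maximum, which is nonnegative.

At a maximum point, varying $x$ and $x'$ in opposite directions gives $\nabla\ln\eta(x)=\nabla\ln\eta(x')$. Now translate both points by the same vector, and take the Laplacian in that vector. This gives
\[
0\ge\tfrac12\big(Q(x)+Q(x')\big)f-\Theta Q(z)\eta(z)\ge(W(z)-\lambda_\ep)F+f^3-\Theta\eta(z)^3 .
\]
If $F>0$, then $W(z)>\lambda_\ep$ and the right-hand side is positive. So $\max F=0$, and the same inequality gives $\Theta^3\le\Theta$. Hence $\Theta=1$, and $F\le0$ says that $\psi$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
Write $r=|x|$, and fix $R$ large. Since $\Sigma=\emptyset$, Theorem \ref{main}(ii) gives the assertion for $r\le3R$. For $r\ge R$, put
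\[
L=\Delta-2\nabla\psi\cdot\nabla,\qquad\nu=\ep^{-1}r^{p/2-1}.
\]

\emph{Step 1: barriers.} Harnack's inequality and interior estimates on discs of radius $\ep r^{-p/2}$ give $|\nabla\psi|\le C\nu r$. Comparing $\eta$ with $\exp\big(-c(r^{1+p/2}-(R/2)^{1+p/2})/\ep\big)$ in $\{r\ge R/2\}$, we get $\psi\ge c\nu r^2$ for $r\ge R$. By convexity,
\[
x\cdot\nabla\psi\ge\psi-\psi(0)\ge c\nu r^2 .
\]
Hence, for each fixed $\gamma\ne0$,
\begin{equation}\label{Lr}
c\nu r^\gamma\le-\gamma^{-1}Lr^\gamma\le C\nu r^\gamma .
\end{equation}
Since $p>6$, the function $b=R^{3-p/2}-r^{3-p/2}$ is nonnegative and bounded, and
\begin{equation}\label{Lb}
Lb\le-cr^2/\ep .
\end{equation}

\emph{Step 2: strong convexity.} For a unit vector $e$, we differentiate $\Delta\psi=|\nabla\psi|^2-\ep^{-2}Q$ twice in the direction $e$. This gives
\[
L\psi_{ee}=2|\nabla\psi_e|^2-\ep^{-2}\big(W_{ee}+\eta^2(4\psi_e^2-2\psi_{ee})\big).
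\]
Let $\underline\nu=c_1\ep^{-1}(r^{p/2-1}-R^{p/2-1})$, with $c_1>0$ small, and let $\delta>0$. Suppose that $\psi_{ee}-\underline\nu+\delta r^p$ has a negative infimum over $r\ge R$ and $|e|=1$.

Since $\psi_{ee}\ge0$, the infimum is attained, and at a point with $r>R$. There $e$ is an eigenvector of $D^2\psi$, so $|\nabla\psi_e|=\psi_{ee}\le c_1\nu$. By \eqref{Lr} and the assumption on $D^2W$,
\[
0\le L(\psi_{ee}-\underline\nu+\delta r^p)\le(2c_1^2+Cc_1-c+o(1))\nu^2<0,
\]
a contradiction. Letting $\delta\to0$, we obtain $D^2\psi\ge c\nu I$ for $r\ge2R$.

\emph{Step 3: the upper bound.} The function $v=u/\eta$ solves
\begin{equation}\label{veq}
D^2v-2\nabla\psi\cdot Dv=Vv,\qquad V=\ep^{-2}P .
\end{equation}
By \eqref{crude}, Step 1 and interior estimates, $|u|^2$, $\eta^2$ and their gradients are $O(\exp(-c\nu r^2))$. With Proposition \ref{proenergy}, this gives
\[
|V|\le\ep^{-1/2}r^2\le\ep^{1/2}\nu,\qquad|\nabla V|\le C\ell^2r .
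\]
By \eqref{Lb}, $\bar v=(1+3\ep^{0.01})(1+\ep^{1/4}b)$ satisfies $L\bar v\le V\bar v$. So $\eta\bar v$ is a supersolution for $\ep^2\Delta-Q-P$, and it dominates $|u|$ on $\{r=R\}$. Hence $|v|\le1+C\ep^{0.01}$. Interior estimates now give $|Dv|\le C\nu r$.

\emph{Step 4: the gradient.} Put $g=|Dv|^2$. By \eqref{veq},
\begin{equation}\label{Lv}
L|v|^2=2g+2V|v|^2 .
\end{equation}
The commutator $[D_1,D_2]$ is the constant $-2i\Omega$. Applying $D$ to \eqref{veq}, we therefore find
\begin{align*}
Lg\ge{}&2|DDv|^2+4\sum_{j,k}\psi_{jk}\re(\overline{D_jv}D_kv)\\
&-C(\ell+|V|)g-C(\ell|\nabla\psi|+|\nabla V|)g^{1/2},
\end{align*}
where $DDv$ is the matrix $(D_jD_kv)$. By Steps 1--3, it follows that
\begin{align}
Lg&\ge2|DDv|^2-C\ep^{-1}(g+\ell^2)&&\text{for }R\le r\le3R,\label{g1}\\
Lg&\ge c\nu g-C\ell^2\nu r^2&&\text{for }r\ge2R.\label{g2}
\end{align}

Let $\chi$ be a cutoff supported in $\{R<r<3R\}$ and equal to one on $\{r=2R\}$. Put $\Psi=\chi^2g+N\ep^{-1}|v|^2$. We use \eqref{Lv}, \eqref{g1} and $|\nabla g|\le2g^{1/2}|DDv|$. For $N$ large and fixed, they give
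\[
L\Psi\ge\ep^{-1}g-C\ep^{-3/2}\quad\text{for }R\le r\le3R .
\]
So $g\le C\ep^{-1/2}$ at any interior maximum of $\Psi$. The oscillation of $|v|^2$ on this annulus is $O(\ep^{0.01})$. We conclude that $g\le C\ep^{-0.99}$ on $\{r=2R\}$.

By \eqref{g2} and \eqref{Lr}, we can compare $g$ with $C\ep^{-0.99}r^2+\delta r^{p+1}$ in $\{r\ge2R\}$. Here we use that $g\le C\ep^{-2}r^p$. Letting $\delta\to0$, we obtain $g\le C\ep^{-0.99}r^2$ for $r\ge2R$.

\emph{Step 5: the lower bound.} Now \eqref{Lv} gives $L|v|^2\le C\ep^{-0.99}r^2$ for $r\ge2R$. By \eqref{Lr} and \eqref{Lb}, for $C'$ large and any $\delta>0$, the function
\[
|v|^2+C'\ep^{0.01}b+\delta r
\]
is a strict supersolution for $L$ in this region. It tends to infinity with $r$, so it attains its minimum on $\{r=2R\}$. Letting $\delta\to0$, we find $|v|^2\ge1-C\ep^{0.01}$.
\end{proof}

\section{Open problems and future directions}\label{secopen}
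We expect that each disc in Theorem \ref{main}(iii) contains exactly one zero. A proof would require a $C^1$ version of \eqref{two}. The arrangement of the zeros near non-regular cut points is also unknown; Theorem \ref{main}(iv) gives only their total degree, up to a bounded error.

When $\D$ is an annulus, the hole carries a circulation at low speeds \cite{AAB}. The rays that enter the hole always have cut points. This suggests that, in a non-radial trap, the giant vortex generically splits into vortices of degree one along the cut locus. What is missing is the analogue of Proposition \ref{proenergy}, where several winding numbers compete.

Lemma \ref{transport} holds in any dimension, and in $\R^3$ it suggests vortex lines lying on the cut locus. There, however, an energy bound of order $\ep^{4/3}$ is no longer enough to exclude zeros from the corner layer.

\appendix
\section{The geometry of the rays}
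\begin{proof}[Proof of Lemma \ref{lemgeo}]
(a) Along a ray, $|\dot X|^2=-a(X)$. The map $X$ is even in $s$, hence smooth in $(y,s^2)$, and $X=y+\frac14s^2\nabla W(y)+O(s^4)$. So $(y,s^2)$ are smooth coordinates in an outer collar of $\Gamma$. There $\phi$ is smooth, being even in $s$. The Agmon length $\mathcal L=\int_0^s|\dot X|^2$ equals $s^3$ times a smooth positive function.

From $\partial_s(\dot X\cdot\partial_yX)=\partial_y|\dot X|^2$, we get $\nabla\mathcal L=\dot X$ wherever $DX$ is invertible. In particular $|\nabla\mathcal L|^2=a^-$ in the collar, so $d=\mathcal L$ on $\{\mathcal L\le\delta\}$ for small $\delta$. Beyond this set, $d-\delta$ is the distance from the smooth curve $\{\mathcal L=\delta\}$ in the Riemannian metric $a^-dx^2$, which is complete at infinity. The rays are the normal geodesics of this curve.

We use the classical facts about such distance functions; see, for example, \cite{MM}.
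\begin{itemize}
\item Every exterior point is reached by a minimizing ray.
\item The endpoint of a minimizing ray is a cut point if and only if it is focal (that is, $DX$ is singular there) or a second minimizing ray ends there.
\item The distance to the cut point is a continuous function of $y$, with values in $(0,\infty]$.
\item The set $\Sigma$ is closed, and $X$ maps the parameters before the cut points diffeomorphically onto the complement of $\Sigma$.
\end{itemize}
These give (a).

(b) Let $\mathcal J=\det(\dot X,\partial_yX)$, which is positive until the first focal point. By \eqref{phi}, the pullback of $x^\perp\cdot dx-d\phi$ under $X$ has the form $\mathcal A\,dy$. Its exterior derivative is $2\mathcal J\,ds\wedge dy$. Hence
\[
\mathcal A(y,s)=(\alpha\cdot\tau)(y)+2\int_0^s\mathcal J\,ds'>0 .
\]
Since $\nabla y=\dot X^\perp/\mathcal J$, we obtain the first assertion, with $\varrho=\mathcal A/\mathcal J$.

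By definition, $2m$ is the image of $\mathcal A\,dy$, evaluated at the cut time, under the map from $y$ to its cut point. For $\zeta\in C_c^\infty(\R^2)$, an integration by parts along the rays gives
\begin{align*}
-\int_{\R^2\setminus\D}\nabla^\perp\zeta\cdot(x^\perp-\nabla\phi)&=-\iint\mathcal A\,\partial_s\zeta\,ds\,dy\\
&=2\int\zeta\,dm_0+2\int_{\R^2\setminus\D}\zeta-2\int\zeta\,dm .
\end{align*}
The corresponding integral over $\D$ equals $2\int_\D\zeta-2\int\zeta\,dm_0$. Adding the two, we get $\curl(x^\perp-\nabla\phi)=2-2m$.

(c) The inverse function theorem gives the smooth branches $d_k,s_k,\phi_k$. By compactness, every minimizing ray to a nearby point belongs to one of the two branches. This gives the description of $d$, $\Sigma$ and $\phi$.

The vectors $n_k=\nabla d_k$ have the same length. They are distinct, since a ray is determined by its position and velocity at one time. By (b), $\nabla(\phi_2-\phi_1)=\varrho_1n_1^\perp-\varrho_2n_2^\perp$. Therefore
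\[
\det\big(\nabla(d_1-d_2),\nabla(\phi_2-\phi_1)\big)=(\varrho_1+\varrho_2)(|n_1|^2-n_1\cdot n_2)>0 .
\]
Now consider the region enclosed by the two rays to a point of $\Sigma$. Label the rays so that its positively oriented boundary runs out along the first and back along the second. The boundary then runs clockwise along the arc of $\Gamma$. By \eqref{phi} and Stokes' theorem,
\[
\phi_1-\phi_2=2\,(\text{area})+\int_{\text{arc}}\alpha\cdot\tau\,dy=2M .
\]

(d) The result on the size of the non-regular set is known \cite{MM}, and we recall the argument. This set is closed, since the regular points are open in $\Sigma$ by (c).

Let $l(y)$ be the Agmon length of a ray up to its first focal point $f(y)$. Jacobi fields have simple zeros, so $l$ and $f$ are smooth where defined. Also $f'(y)$ is $l'(y)$ times the unit tangent of the ray. Suppose that $l'(y)\ne0$. Follow a nearby ray with smaller $l$ up to its focal point, and then follow the curve $f$ to $f(y)$. This path has length $l(y)$. It is not a ray, since it arrives at $f(y)$ in the direction of a different ray. So it can be shortened. Hence the points that are focal for a minimizing ray are critical values of $f$, and these have zero length.

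A cut point that is not focal for any minimizing ray has finitely many minimizing rays, and $d$ is the minimum of the corresponding smooth branches nearby. Three distinct vectors of equal length do not lie on a line. So the points of this kind with three or more minimizing rays are isolated, and hence countable.

Finally, let $\Sigma\ne\emptyset$, and let $I$ be a component of the open set of those $y$ whose ray has a cut point. Suppose that the cut point is the same for all $y\in I$. Then $I$ is closed, by the continuity of the cut distance. So $I=\Gamma$ and $d$ is bounded, which is false. Thus $\Sigma$ contains a connected set with more than one point. Such a set has positive length, so it contains a regular point.
\end{proof}

\section{The decay of the ground state}
\begin{proof}[Proof of Lemma \ref{lemagmon}]
Put $r=\ep^{1/2}$.

\emph{Upper bound.} Fix $N$ large. Let $\psi$ be the mollification of $\min\{d,N\}$ at scale $r$, with a radial kernel. In $\{t\ge2r\}$ we have
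\begin{gather*}
|\nabla\psi|^2\le a^-+C\ep,\qquad\ep|\Delta\psi|\le C\sqrt{\ep a^-},\qquad c\ep^{1/4}\le\psi^{1/3}\le C\sqrt{a^-}.
\end{gather*}
Let $\hat\psi=F(\psi)$, where $F(\psi)=\psi-N_1r\psi^{2/3}$. Then $0\le F'\le1$ and $F''\ge0$ on the relevant range. For $N_1$ large and fixed, it follows that
\[
|\nabla\hat\psi|^2-\ep\Delta\hat\psi\le a^--cN_1\sqrt{\ep a^-}+C\sqrt{\ep a^-}+C\ep\le a^--\ep\le Q .
\]
So $\exp((C\ep^{3/4}-\hat\psi)/\ep)$ is a supersolution of the equation for $\eta$ in $\{t\ge2r\}$. It dominates $\eta$ on the boundary and at infinity. Since $d\le C\ep^{3/4}$ for $t\le2r$, we obtain $\ep\ln\eta\le-d+Cr$ on $\{d\le N\}$.

\emph{Lower bound.} Let $x,x'$ be points in a fixed bounded set, with $\rho=|x-x'|\le r$. Suppose that $Q\le A^2$ in $B_\rho(x)$, where $A\ge0$. An ODE comparison shows that the mean of $\eta$ over $\partial B_\rho(x)$ is at most $e^{A\rho/\ep}\eta(x)$. By Harnack's inequality on $B_\ep(x')$, this mean is at least $c\ep^{1/2}\eta(x')$. Thus
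\[
\eta(x)\ge c\ep^{1/2}e^{-A\rho/\ep}\eta(x').
\]
We divide a minimizing ray into at most $C/r$ arcs of Euclidean length at most $r$, and apply this inequality to each arc. By \eqref{K1}, $Q\le a^-+C\ep^{2/3}$. Since $|dx|=\sqrt{a^-}\,ds$ along the ray, the sum of the quantities $A\rho$ is at most
\[
\int\sqrt{a^-+Cr}\,|dx|\le d+Cr\int ds\le d+Cr .
\]
Here we used that minimizing rays reach a bounded set in bounded time. Finally, $\eta\ge c\ep^{1/3}$ on $\Gamma$. Hence $\ep\ln\eta\ge-d-Cr\ell$, and the lemma follows.
\end{proof}

\end{document}
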